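\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\def\re{\mathop{\rm Re}\nolimits}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\RR{\mathbb R}
\def\eps{\varepsilon}

\begin{document}

\title[Unicellular shift semigroups]{Unicellular shift semigroups: \\ the sharp form of Domar's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $1\le p<\infty$ and let $w$ be a weight whose logarithm is convex or concave near each end of the real line. The right-shift semigroup on $L^p(\RR,w(y)\,dy)$ has only standard invariant subspaces if and only if $\log w(y)/y\to-\infty$ as $|y|\to\infty$ and $\int_\RR |\log w(y)|(1+|y|^3)^{-1}\,dy=\infty$. On the half-line, for a log-concave weight, the condition $\log w(y)/y\to-\infty$ alone is necessary and sufficient, so the additional growth hypothesis in Domar's theorem of 1981 can be removed altogether. In particular, all closed ideals of a radical convolution algebra $L^1(\RR_+,w(y)\,dy)$ with a log-concave weight are standard. We also obtain a sharp Titchmarsh convolution theorem for functions of unbounded support, and a criterion for the unicellularity of the continuous Ces\`aro operator on weighted spaces.
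\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Right shifts are among the simplest operators on a weighted Lebesgue space, and yet their invariant subspaces are known for few weights. By a \emph{weight} we mean a positive continuous function $w$ on $\RR$ or on $\RR_+=[0,\infty)$. For $1\le p<\infty$ consider the operators
\[
S_tf(y)=f(y-t),\qquad (t\ge0),
\]
on $L^p(\RR,w(y)\,dy)$ or $L^p(\RR_+,w(y)\,dy)$, functions on $\RR_+$ being extended by zero. An \emph{invariant subspace} is a closed subspace which every $S_t$ maps into itself. The obvious ones are the \emph{standard} subspaces
\[
M_\xi=\{f:\ f(y)=0\text{ for a.e. }y<\xi\},\qquad(-\infty\le\xi\le\infty),
\]
and the basic problem is to decide when there are no others.

\smallskip

Gallardo-Guti\'errez and Partington \cite{GP} showed that the invariant subspaces of the Ces\`aro operator on $H^2(\DD)$ correspond to those of $\{S_t\}_{t\ge0}$ on $L^2(\RR,e^{-2(e^y-1)}\,dy)$. They exhibited non-standard ones, and determined the Ces\`aro-invariant subspaces of finite codimension. Their main tool for the latter is a theorem of Domar \cite{Do1}: on $\RR_+$ all invariant subspaces are standard provided that $\log w$ is concave near $+\infty$, that $\log w(y)/y\to-\infty$, and that
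\begin{equation}\label{eq:domar}
\lim_{y\to\infty}\frac{\log|\log w(y)|-\log y}{\sqrt{\log y}}=\infty .
\end{equation}
The second hypothesis is necessary. Some regularity is needed as well, by the examples of Dales and McClure \cite{DM}, although Gallardo-Guti\'errez, Partington and Rodr\'iguez \cite{GPR} extended the theorem to a wider class of weights. Condition \eqref{eq:domar}, on the other hand, excludes weights as natural as $1/\Gamma(1+y)$, and it has no counterpart for unilateral weighted shifts on sequence spaces, by results of Domar and Yakubovich (see \cite{Ya}).

\smallskip

On the whole line the problem amounts to extending the Titchmarsh convolution theorem to functions which decay on the left and may grow on the right. Domar \cite{Do1,Do2} gave sufficient conditions on $\RR$ and on $\mathbb Z$; his theorem on $\mathbb Z$ has recently been used in connection with the hyperinvariant subspace problem \cite{MT}. Sharp conditions were found by Ostrovskii \cite{Os} for finite measures, where no growth is allowed, and by Borichev \cite{Bo1} on $\mathbb Z$ under regularity assumptions. Related results on the line and the half-line, based on asymptotically holomorphic functions, are due to Borichev \cite{Bo2} and to Borichev and Hedenmalm \cite{BH}.

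\smallskip

In Section \ref{sec:lattice} we solve the problem for all weights whose logarithm is eventually convex or concave at each end. On the line, the lattice is standard precisely when
\begin{equation}\label{eq:lim}
\lim_{|y|\to\infty}\frac{\log w(y)}{y}=-\infty
\end{equation}
and
\begin{equation}\label{eq:int}
\int_{-\infty}^{\infty}\frac{|\log w(y)|}{1+|y|^3}\,dy=\infty .
\end{equation}
It is enough that the integral diverge at one end, and it follows that Domar's theorem on $\RR_+$ holds without \eqref{eq:domar}. The weight of \cite{GP} violates \eqref{eq:lim} at $-\infty$; for such weights we do not attempt to describe the whole lattice.

\smallskip

Section \ref{sec:appl} contains the consequences for radical convolution algebras, for the Titchmarsh theorem and for the continuous Ces\`aro operator.

\smallskip

The proof borrows several ideas. Truncating a divergent Laplace integral at a point which depends on the real part of the variable is the device behind the generalized Fourier transforms of \cite{Bo1,Bo2,BH}, which go back to Dyn'kin. Playing off two entire functions which cannot be large simultaneously is the idea of de Branges' ordering theorem \cite{dB}. We measure their growth by Carleman's method \cite{Ca}, in the form given to it by Alt, Caffarelli and Friedman \cite{ACF}. What makes the outcome sharp is an area estimate which requires no growth condition on the weight (Lemma \ref{lem:Q}), together with a comparison of the two functions which loses only a constant factor (Lemma \ref{lem:compare}).

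\smallskip

We end the introduction by fixing the class of weights and a normalization.

\subsection{Regular weights}\label{sub:regular}
A weight $w$ on $\RR$ is \emph{regular} if $\sup_y w(y+t)/w(y)<\infty$ for each $t\ge0$, so that the shifts are bounded, and there is $y_0>0$ such that $\log w$ is convex or concave on $(-\infty,-y_0]$, and convex or concave on $[y_0,\infty)$. For such a weight, $\log w(y)/y$ has limits in $[-\infty,\infty]$ at both ends. We write $p'$ for the conjugate exponent, and identify the dual of $L^p(\RR,w(y)\,dy)$ with $\{h:\ hw^{-1/p}\in L^{p'}(\RR)\}$ through the pairing $\int fh\,dy$.

A continuous function $\eta:\RR\to\RR$ with $\eta(0)=0$ will be called \emph{admissible} if
\[
\eta_+(t)=\eta(t)\quad\text{and}\quad\eta_-(t)=-\eta(-t),\qquad(t\ge0),
\]
are convex, $\eta_\pm(t)\ge t$, and $\eta_\pm(t)/t\to\infty$ as $t\to\infty$. Such a function is increasing and locally Lipschitz.

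If $w$ is regular and satisfies \eqref{eq:lim}, then
\begin{equation}\label{eq:normal}
\log w+p\,\eta\ \text{ is bounded for some admissible }\eta .
\end{equation}
Indeed, $\eta_0=-p^{-1}\log w$ grows faster than linearly at $+\infty$, so it is convex there and its right derivative is at least $1$ on some half-line $[y_1,\infty)$. Put $\eta_+(t)=t$ for $t\le y_1$ and $\eta_+(t)=\eta_0(t)-\eta_0(y_1)+y_1$ for $t\ge y_1$, and treat the other end in the same way.

\section{The lattice of the right-shift semigroup}\label{sec:lattice}

Our main results are the following two theorems.

\begin{thm}\label{thm:line}
Let $w$ be a regular weight on $\RR$ and $1\le p<\infty$. For the semigroup $\{S_t\}_{t\ge0}$ on $L^p(\RR,w(y)\,dy)$ the following are equivalent:
\begin{enumerate}
\item[(a)] every invariant subspace is standard;
\item[(b)] the semigroup is unicellular, that is, its invariant subspaces are totally ordered by inclusion;
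\item[(c)] $w$ satisfies \eqref{eq:lim} and \eqref{eq:int}.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:half}
Let $w$ be a weight on $\RR_+$ such that $\log w$ is concave near $+\infty$, and let $1\le p<\infty$. Every invariant subspace of $\{S_t\}_{t\ge0}$ in $L^p(\RR_+,w(y)\,dy)$ is standard if and only if $\log w(y)/y\to-\infty$ as $y\to\infty$.
\end{thm}

\begin{ex}
Let $w(y)=e^{|y|^\mu}$ for $y\le0$ and $w(y)=e^{-y^\nu}$ for $y\ge0$, where $\mu,\nu>0$. The lattice is standard exactly when $\min(\mu,\nu)>1$ and $\max(\mu,\nu)\ge2$. If $\log w(y)=-y|y|(\log|y|)^{-\gamma}$ for large $|y|$, it is standard exactly when $\gamma\le1$. On the half-line it is standard for $w(y)=1/\Gamma(1+y)$, and even when $\log w(y)=-y\log\log\log y$ for large $y$.
\end{ex}

Both theorems will be deduced from the next statement, whose proof occupies Subsections \ref{sub:laplace} and \ref{sub:subharmonic}.

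\begin{thm}\label{thm:key}
Let $\eta$ be admissible and $1\le p\le\infty$. Suppose that $fe^{-\eta}\in L^p(\RR)$, $he^{\eta}\in L^{p'}(\RR)$ and
\begin{equation}\label{eq:orth}
\int_\RR f(x)h(x+t)\,dx=0,\qquad(t>0).
\end{equation}
If $f$ is not a.e.\ zero on $(-\infty,0)$ and $h$ is not a.e.\ zero on $(0,\infty)$, then
\[
\int_1^\infty\frac{\eta_-(t)+\eta_+(t)}{t^3}\,dt<\infty .
\]
\end{thm}

The integrals in \eqref{eq:orth} converge absolutely because $\eta$ is increasing. Replacing $f(y)$, $h(y)$, $\eta(y)$, $p$ by $h(-y)$, $f(-y)$, $-\eta(-y)$, $p'$ preserves the hypotheses and interchanges $\eta_+$ and $\eta_-$. It therefore suffices to treat $\eta_-$. We put
\[
\varphi=|f|e^{-\eta},\qquad\chi=|h|e^{\eta},
\]
and normalize so that $\|\varphi\|_p=\|\chi\|_{p'}=1$. The letters $c$ and $C$ stand for positive constants which may depend on $f$, $h$ and $\eta$, and may change from line to line. The complex variable is always $s=\sigma+i\tau$, and $|Z|$ denotes the area of a set $Z\subset\CC$.

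\subsection{Truncated Laplace transforms}\label{sub:laplace}
For $\sigma\in\RR$ let
\[
\psi_\pm(\sigma)=\max_{t\ge0}\,\bigl(\sigma t-\eta_\pm(t)\bigr).
\]
These functions are non-negative and vanish for $\sigma\le1$. Let $b(\sigma)$ and $a(\sigma)$ be the largest points at which the maxima defining $\psi_+(\sigma)$ and $\psi_-(\sigma)$, respectively, are attained. By convexity, $a$ and $b$ are non-decreasing, and
\begin{equation}\label{eq:well}
\eta'\le\sigma\ \text{ a.e.\ on }(-a(\sigma),b(\sigma)),\qquad
\eta'\ge\sigma\ \text{ a.e.\ elsewhere.}
\end{equation}
For constants $a,b\ge0$ the functions
\[
F_b(s)=\int_{-\infty}^bf(x)e^{-sx}\,dx,\qquad G_a(s)=\int_{-a}^\infty h(y)e^{sy}\,dy
\]
are entire. For $\delta>0$, the norm of $e^{-\delta t}$ in any $L^q(\RR_+)$, $1\le q\le\infty$, is at most $\max(1,1/\delta)$. Hence H\"older's inequality gives
\begin{equation}\label{eq:growth}
|F_0(s)|\le\max(1,1/\delta)\,e^{\psi_-(\sigma+\delta)},\qquad
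|G_0(s)|\le\max(1,1/\delta)\,e^{\psi_+(\sigma+\delta)} .
\end{equation}
The full Laplace transforms of $f$ and $h$ need not exist anywhere. Our substitutes are the Borel functions
\[
F(s)=F_{b(\sigma)}(s),\qquad G(s)=G_{a(\sigma)}(s).
\]

\begin{lem}\label{lem:Q}
There is a Borel function $Q:\CC\to[1,\infty)$ such that
\begin{equation}\label{eq:Q}
\iint_{|s|<R}Q^{1/2}\,d\sigma\,d\tau\le CR^2,\qquad(R\ge1),
\end{equation}
and the following hold.
\begin{enumerate}
\item[(i)] Each of $|FG|$, $|F-F_0|$ and $|G-G_0|$ is at most $Q$.
\item[(ii)] If $\sigma_1\in\RR$ and $H=F_{b(\sigma_1)}$, then for $\sigma>\sigma_1$
\[
|F(s)-H(s)|\le Q(s)e^{-\psi_+(\sigma_1)/2},\qquad
|H(s)-F_0(s)|\le\max\Bigl(1,\frac1{\sigma-\sigma_1}\Bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put
\[
N_+(\sigma)=\int_0^{b(\sigma)}\varphi(t)e^{(\eta_+(t)-\sigma t)/2}\,dt,\qquad
N_-(\sigma)=\int_0^{a(\sigma)}\chi(-t)e^{(\eta_-(t)-\sigma t)/2}\,dt,
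\]
and $Q(s)=1+N_+(\sigma)+N_-(\sigma)+|F(s)G(s)|$.

On $[0,b(\sigma)]$ the function $\sigma t-\eta_+(t)$ is non-negative and non-decreasing. Thus $|F-F_0|\le N_+$, and similarly $|G-G_0|\le N_-$, which gives (i). If $\sigma>\sigma_1$, the same function is at least $\psi_+(\sigma_1)$ on $[b(\sigma_1),b(\sigma)]$, and at least $(\sigma-\sigma_1)t$ on $[0,b(\sigma_1)]$. This gives (ii).

It remains to prove \eqref{eq:Q}. The integral of $\varphi$ over an interval of length $l\ge1$ is at most $l$. Splitting $[0,b(\sigma)]$ at the powers of $2$, we get
\[
N_+(\sigma)^{1/2}\le1+\sum_{k\ge0}2^{k/2}\exp\bigl(-|2^k\sigma-\eta_+(2^k)|/4\bigr).
\]
The integral over $\sigma\in\RR$ of the $k$-th term is $8\cdot2^{-k/2}$. Hence $N_+$ satisfies the estimate \eqref{eq:Q}, and so does $N_-$.

As for the product, Fubini's theorem gives $F(s)G(s)=\int_\RR K_\sigma(t)e^{i\tau t}\,dt$, where
\[
K_\sigma(t)=e^{\sigma t}\int_{\{x:\ x<b(\sigma),\ x+t>-a(\sigma)\}}f(x)h(x+t)\,dx .
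\]
Let $I(x,t)$ be the interval with endpoints $x$ and $x+t$. If $t<0$, then $I(x,t)\subset(-a(\sigma),b(\sigma))$ on the domain of integration. If $t>0$, then \eqref{eq:orth} allows us to integrate over the complementary set instead, at the cost of a sign, and there $I(x,t)$ is disjoint from $(-a(\sigma),b(\sigma))$. In both cases \eqref{eq:well} shows that
\[
\sigma t+\eta(x)-\eta(x+t)=-\int_{I(x,t)}|\eta'-\sigma|,
\]
and therefore
\begin{equation}\label{eq:K}
|K_\sigma(t)|\le\int_\RR\varphi(x)\chi(x+t)\exp\Bigl(-\int_{I(x,t)}|\eta'-\sigma|\Bigr)\,dx\le1 .
\end{equation}
Let $\Phi=\varphi^p+\chi^{p'}$, a term with infinite exponent being omitted. Then $\int\Phi\le2$ and $\varphi(x)\chi(x+t)\le\Phi(x)+\Phi(x+t)$. Suppose that $|t|\ge2^k$, where $k\ge0$. In each of the two resulting terms of \eqref{eq:K}, replace $I(x,t)$ by its subinterval of length $2^k$ adjacent to the point at which $\Phi$ is evaluated. This yields $|K_\sigma(t)|\le m_k(\sigma)$, where
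\[
m_k(\sigma)=\int_\RR\bigl(\Phi(x)+\Phi(x+2^k)\bigr)\exp\bigl(-|\eta(x+2^k)-\eta(x)-2^k\sigma|\bigr)\,dx .
\]
Integrating first in $\sigma$, we find $\int_\RR m_k\,d\sigma\le8\cdot2^{-k}$. Since
\[
\|K_\sigma\|_{2}\le\sqrt2+\sum_{k\ge0}2^{(k+1)/2}m_k(\sigma),
\]
we obtain $\int_{-R}^R\|K_\sigma\|_2\,d\sigma\le CR$. By the Cauchy--Schwarz inequality in $\tau$ and Plancherel's theorem, the integral of $|FG|$ over $\{|s|<R\}$ is at most $CR^{3/2}$. This proves \eqref{eq:Q}.
\end{proof}

\subsection{Two subharmonic functions}\label{sub:subharmonic}
Define
\[
u=\log^+|F_0|,\qquad v=\log^+|G_0|,
\]
and let $B_u(R)$ and $B_v(R)$ be their maxima on $\{|s|\le R\}$. Both functions are subharmonic and locally Lipschitz, and they vanish for $\sigma\le0$, by \eqref{eq:growth} with $\delta=1$. Neither vanishes identically. Indeed, $F_0$ and $G_0$ are non-zero by hypothesis and tend to $0$ along the negative real axis, so they are unbounded.

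The harmonic measure of the circular arc in the half-disc $\{|s|<R,\ \sigma>0\}$ is $\frac2\pi\arctan\frac{2R\sigma}{R^2-|s|^2}$. Consequently
\begin{equation}\label{eq:hm}
u(s)\le\frac{2\sigma}{R}B_u(R),\qquad(|s|\le R/2,\ \sigma\ge0),
\end{equation}
and likewise for $v$. In particular,
\begin{equation}\label{eq:linear}
B_u(R)\ge cR\quad\text{and}\quad B_v(R)\ge cR\quad\text{for all large }R.
\end{equation}
Lemma \ref{lem:Q}(i) gives $\min(|F_0|,|G_0|)\le2Q$, so that
\begin{equation}\label{eq:overlap}
\iint_{|s|<R}\min(u,v)\,d\sigma\,d\tau\le CR^2,\qquad(R\ge1).
\end{equation}

The a priori bound \eqref{eq:growth} for $v$ may grow arbitrarily fast. Nevertheless, $v$ is controlled by $u$ at every scale where $u$ grows moderately.

\begin{lem}\label{lem:compare}
There are constants $C$ and $R_0$ such that, if $R\ge R_0$ and $B_u(2R)\le8B_u(R)$, then $B_v(R/64)\le CB_u(R)$.
\end{lem}

\begin{proof}
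Write $U=B_u(R)$ and choose $s_1$ with $|s_1|=R$ and $u(s_1)=U$. By \eqref{eq:hm}, applied with radius $2R$, we have $\re s_1\ge R/8$.

Let $r=R/32$, let $s_0$ maximize $(r-|s|)^3v(s)$ on $\{|s|\le r\}$, and put $A=v(s_0)$ and $d=r-|s_0|$. Since $(r/2)^3B_v(r/2)\le d^3A$, it is enough to show that
\begin{equation}\label{eq:goal}
d^3A\le CR^3U .
\end{equation}
We may assume that $d^3A\ge R^3U$. For large $R_0$ it follows from \eqref{eq:linear} that
\begin{equation}\label{eq:Alarge}
A\ge U\ge cR\qquad\text{and}\qquad d\ge A^{-1/3}.
\end{equation}

On the disc $\Delta=\{|s-s_0|\le d/2\}$ we have $v\le8A$. By the sub-mean value inequality, the compact set $Z=\{s\in\Delta:\ v(s)\ge A/2\}$ satisfies $|Z|\ge|\Delta|/16=\pi d^2/64$. Put
\[
\sigma_0=\min_{s\in Z}\re s>0,\qquad\sigma_1=\sigma_0+\frac d{100},\qquad\sigma_2=\sigma_0+\frac d{50}.
\]
Apply \eqref{eq:growth}, with $\delta=d/100$, at a point of $Z$ with real part $\sigma_0$. It gives $A/2\le\psi_+(\sigma_1)+\log^+(100/d)$. So, by \eqref{eq:Alarge},
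\[
\psi_+(\sigma_1)\ge A/3
\]
if $R_0$ is large. Next, the part of $Z$ where $\sigma\le\sigma_2$ has area at most $d^2/50$. By \eqref{eq:Q}, the part where $Q>e^{A/12}$ has area at most $CR^2e^{-A/24}$, and by \eqref{eq:Alarge} this is less than $d^2/200$ for large $R_0$. Therefore
\[
Z'=\{s\in Z:\ \sigma>\sigma_2,\ Q(s)\le e^{A/12}\}
\]
has area at least $d^2/50$. In particular $\sigma_2<r$.

Consider the entire function $H=F_{b(\sigma_1)}$. On $Z'$, Lemma \ref{lem:Q} gives $|G|\ge e^{A/2}-e^{A/12}\ge e^{A/6}$, hence $|F|\le e^{-A/12}$, and also $|F-H|\le e^{-A/12}$. Thus
\[
|H|\le2e^{-A/12}\quad\text{on }Z'.
\]
The half-disc $\Omega=\{\sigma>\sigma_2,\ |s-\sigma_2|<3R/2\}$ lies in $\{|s|<2R\}$ and contains $Z'$ and $s_1$. By the last inequality of Lemma \ref{lem:Q}, we have $|H(s_1)|\ge e^U-1\ge1$, and
\[
\log|H|\le L:=8U+\log(2+100/d)\quad\text{on }\Omega .
\]
So $W=L-\log|H|$ is non-negative and superharmonic in $\Omega$, with $W(s_1)\le L$ and $W\ge A/12$ on $Z'$.

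Let $\Psi$ map $\Omega$ conformally onto $\DD$ with $\Psi(s_1)=0$. We claim that $|\Psi'|\ge c/R$ on $Z'$, with an absolute constant $c$. Indeed, $z=2(s-\sigma_2)/(3R)$ takes $\Omega$ onto the unit half-disc, $Z'$ into $\{|z|\le1/24\}$, and $s_1$ into the compact set $\{\re z\ge1/16,\ |z|\le11/16\}$. In this variable, $\Psi$ is a fixed conformal map of the half-disc onto $\DD$ followed by an automorphism of $\DD$ from a compact family. The fixed map extends by reflection across the diameter with non-vanishing derivative, and the claim follows.

The super-mean value inequality for $W\circ\Psi^{-1}$ now gives
\[
\pi L\ge\pi W(s_1)\ge\iint_\Omega W|\Psi'|^2\,d\sigma\,d\tau\ge\frac{cAd^2}{R^2}.
\]
Since $dL\le8Ud+d+100\le CRU$, we arrive at \eqref{eq:goal}.
\end{proof}

We also need a stable version of an elementary eigenvalue inequality for two disjoint arcs of a semicircle. In the rest of this subsection, $\|\cdot\|$ is the norm of $L^2(-\pi/2,\pi/2)$.

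\begin{lem}\label{lem:arcs}
Let $\alpha,\beta$ be non-negative Lipschitz functions on $[-\pi/2,\pi/2]$ which vanish at the endpoints and satisfy $\|\alpha\|=\|\beta\|=1$. Let $0\le\eps\le1$, and suppose that $\alpha(\theta)\le\eps/100$ for $|\theta|\ge\pi/2-\eps$. Then
\[
\|\alpha'\|+\|\beta'\|\ge4+\eps-50\Bigl(\int_{-\pi/2}^{\pi/2}\min(\alpha,\beta)\,d\theta\Bigr)^{1/3}.
\]
\end{lem}

\begin{proof}
We may assume that the left-hand side is at most $5$. Then $\alpha$, $\beta$ and $\min(\alpha,\beta)$ are H\"older continuous with exponent $1/2$ and constant $5$. If $\gamma$ is the maximum of $\min(\alpha,\beta)$, this function is at least $\gamma/2$ on an interval of length $\gamma^2/50$, so its integral is at least $\gamma^3/100$. It is therefore enough to prove the lower bound $4+\eps-10\gamma$, and we may suppose that $\gamma<1/2$.

Let $\delta=\max(\gamma,\eps/100)$. Since $\sqrt\pi\,\delta<1$, the disjoint open sets $\{\alpha>\delta\}$ and $\{\beta>\delta\}$ are non-empty. Choose a longest component of each, and call the lengths $l_\alpha$ and $l_\beta$. The first component is at distance at least $\eps$ from both endpoints, and the second lies to one side of it. Hence $l_\alpha+l_\beta\le\pi-\eps$. Wirtinger's inequality, applied on every component, gives
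\[
\|\alpha'\|\ge\frac\pi{l_\alpha}\|(\alpha-\delta)^+\|\ge\frac\pi{l_\alpha}(1-\sqrt\pi\,\delta),
\]
and similarly for $\beta$. As $\pi/l_\alpha+\pi/l_\beta\ge4\pi/(\pi-\eps)\ge4+5\eps/4$, we conclude that
\[
\|\alpha'\|+\|\beta'\|\ge4+5\eps/4-10\delta\ge4+\eps-10\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
For $|\theta|\le\pi/2$ and large $r$, write $u_r(\theta)=u(re^{i\theta})$ and $v_r(\theta)=v(re^{i\theta})$, and set $\alpha_r=u_r/\|u_r\|$ and $\beta_r=v_r/\|v_r\|$. Majorization by the Poisson integral in the disc of radius $r$ gives
\begin{equation}\label{eq:poisson}
B_u(r/2)\le\frac3{2\pi}\int_{-\pi/2}^{\pi/2}u_r\,d\theta\le\|u_r\|,
\end{equation}
and the same holds for $v$. Put $\omega(r)=\int\min(\alpha_r,\beta_r)\,d\theta$. From \eqref{eq:linear}, \eqref{eq:overlap} and \eqref{eq:poisson} we get $\int_{2^k}^{2^{k+1}}\omega(r)\,dr/r\le C2^{-k}$ for all $k\ge k_0$, where $k_0$ is a large integer. By H\"older's inequality,
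\begin{equation}\label{eq:error}
\int_{2^{k_0}}^\infty\omega(r)^{1/3}\,\frac{dr}r<\infty .
\end{equation}

\smallskip

\emph{Step 1: $u$ is small near the imaginary axis.} The function $\kappa(t)=\eta_-(t)/t-1$ is non-negative and non-decreasing. If $T>0$ and $0\le\sigma\le\kappa(T)$, then \eqref{eq:growth} gives
\[
u(s)\le\psi_-(\sigma+1)=\sup_{t>0}\,t\bigl(\sigma-\kappa(t)\bigr)\le\sigma T .
\]
For $k\ge k_0$ define
\[
T_k=\frac{B_u(2^{k-1})}{100\cdot2^{k+1}},\qquad
\eps_k=\frac{\kappa(T_k)}{2^{k+1}},\qquad
\Sigma_k=\sum_{j=k_0}^k\eps_j .
\]
Let $2^k\le r\le2^{k+1}$. By the preceding estimate and \eqref{eq:poisson}, $\alpha_r(\theta)\le(\cos\theta)/100$ whenever $\cos\theta\le\eps_k$. Since $\|\alpha_r\|=1$, this forces $\eps_k<1$. Lemma \ref{lem:arcs} now applies, and shows that
\begin{equation}\label{eq:freq}
\|\alpha_r'\|+\|\beta_r'\|\ge4+\eps_k-50\,\omega(r)^{1/3},\qquad(2^k\le r\le2^{k+1}).
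\end{equation}

\smallskip

\emph{Step 2: a lower bound for $B_uB_v$.} Let $D_u(r)=\iint_{|s|<r}|\nabla u|^2\,d\sigma\,d\tau$, and define $D_v$ likewise. These functions are locally absolutely continuous, and positive for $r\ge2^{k_0}$. Since $u$ is non-negative and subharmonic, $\iint\nabla u\cdot\nabla(\zeta u)\le0$ for every Lipschitz function $\zeta\ge0$ of compact support. The usual radial choices of $\zeta$ give Caccioppoli's inequality $D_u(r)\le CB_u(2r)^2$ and, for a.e.\ $r$,
\[
D_u(r)\le\|u_r\|\,\|r\partial_ru_r\|.
\]
Hence, for a.e.\ $r\ge 2^{k_0}$,
\[
rD_u'(r)=\|r\partial_ru_r\|^2+\|\partial_\theta u_r\|^2
\ge2\|r\partial_ru_r\|\,\|\partial_\theta u_r\|\ge2\|\alpha_r'\|D_u(r),
\]
and similarly $rD_v'(r)\ge2\|\beta_r'\|D_v(r)$. Integrate the logarithmic derivative of $(D_uD_v)^{1/2}$ from $2^{k_0}$ to $2^{k-1}$, using \eqref{eq:error} and \eqref{eq:freq}. As all $\eps_j$ are less than $1$, the result is
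\begin{equation}\label{eq:product}
B_u(2^k)B_v(2^k)\ge c\,2^{4k+\Sigma_k},\qquad(k>k_0).
\end{equation}

\smallskip

\emph{Step 3: a lower bound for $B_u$.} Put $X_k=2^{-2k-\Sigma_k/2}B_u(2^k)$, and let $k$ be large. If $B_u(2^{k+1})>8B_u(2^k)$, then $X_{k+1}\ge X_k$. Otherwise, Lemma \ref{lem:compare} and \eqref{eq:product} give
\[
B_u(2^k)^2\ge c\,B_u(2^{k-6})B_v(2^{k-6})\ge c\,2^{4k+\Sigma_k},
\]
so that $X_{k+1}\ge X_k/8\ge c$. In either case $X_{k+1}\ge\min(X_k,c)$, with $c$ independent of $k$. Thus $\inf_kX_k>0$, and there is $c_1>0$ such that
\[
T_k\ge t_k:=c_12^{k+\Sigma_k/2},\qquad(k>k_0).
\]

\smallskip

\emph{Step 4: conclusion.} The sequence $(t_k)$ increases to infinity, and for $k>k_0+1$
\[
\int_{t_{k-1}}^{t_k}\frac{\kappa(t)}{t^2}\,dt\le\frac{\kappa(T_k)}{t_{k-1}}
\le C\eps_k2^{-\Sigma_k/2}\le C\int_{\Sigma_{k-1}}^{\Sigma_k}2^{-x/2}\,dx .
\]
Summing over $k$, we find that $\int_1^\infty\kappa(t)t^{-2}\,dt<\infty$. Since $\eta_-(t)=t\kappa(t)+t$, the theorem is proved.
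\end{proof}

\subsection{Standard and non-standard subspaces}
We first restate Theorem \ref{thm:key} in terms of supports.

\begin{prop}\label{prop:supports}
Let $w$ be a regular weight satisfying \eqref{eq:lim} and \eqref{eq:int}, and let $1\le p<\infty$. Let $f\in L^p(\RR,w(y)\,dy)$ and $h$ in the dual space be non-zero. If $\int(S_tf)h\,dy=0$ for all $t>0$, then $\sup\supp h\le\inf\supp f$.
\end{prop}

\begin{proof}
Otherwise, since the assumptions on $w$ are unaffected by translations, we may suppose that $\inf\supp f<0<\sup\supp h$. With $\eta$ as in \eqref{eq:normal}, the conclusion of Theorem \ref{thm:key} contradicts \eqref{eq:int}.
\end{proof}

In the opposite direction there is an elementary Hardy space construction, for which we claim no priority. It explains the exponent $3$ in \eqref{eq:int}. We regard the Hardy space $H^p(\Pi^+)$ of the upper half-plane as a closed subspace of $L^p(\RR)$.

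\begin{prop}\label{prop:hardy}
Let $\eta$ be admissible, with $\int_\RR|\eta(y)|(1+|y|^3)^{-1}\,dy<\infty$. There is a continuous function $E$ on $\RR$ such that $|E|=e^\eta$ and $(S_tE)/E\in H^\infty(\Pi^+)$ for all $t\ge0$. For $1\le p<\infty$, the space $EH^p(\Pi^+)$ is a non-standard invariant subspace of $L^p(\RR,e^{-p\eta(y)}\,dy)$.
\end{prop}

\begin{proof}
By convexity $0\le\eta_\pm'(t)\le\eta_\pm(2t)/t$, so $\int_\RR\eta'(y)(1+y^2)^{-1}\,dy<\infty$. The function
\[
\Lambda(z)=\frac1{\pi i}\int_\RR\Bigl(\frac1{y-z}-\frac y{1+y^2}\Bigr)\eta'(y)\,dy,\qquad(z\in\Pi^+),
\]
is holomorphic, and its real part is the Poisson integral of $\eta'$, which is positive. As $\eta'$ is locally bounded, we have $\Lambda(x+i\delta)=O(\log(1/\delta))$ and $\re\Lambda(x+i\delta)=O(1)$ as $\delta\to0^+$, locally uniformly in $x$. Hence a primitive $P$ of $\Lambda$ extends continuously to $\RR$, and if $P(0)=0$, then $\re P=\eta$ on $\RR$. Let $E=e^P$. For $t\ge0$ the function
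\[
\frac{E(z-t)}{E(z)}=\exp\Bigl(-\int_0^t\Lambda(z-x)\,dx\Bigr)
\]
is bounded by $1$ in $\Pi^+$. The closed subspace $EH^p(\Pi^+)$ is therefore invariant. It is not standard, because none of its non-zero elements vanishes on a set of positive measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Clearly (a) implies (b). Assume (b), let $M$ be invariant, and let $\xi$ be the infimum of those $x\in(-\infty,\infty]$ for which $M_x\subset M$. Then $M_\xi\subset M$, since $M$ is closed, and $M\subset M_x$ for every real $x<\xi$. Thus $M=M_\xi$, and (a) holds.

Assume (c), let $M\ne\{0\}$ be invariant, and let $\xi$ be the infimum of $\inf\supp f$ over all non-zero $f\in M$. Then $M\subset M_\xi$. By Proposition \ref{prop:supports}, every $h$ annihilating $M$ vanishes a.e.\ on $(\xi,\infty)$. The Hahn--Banach theorem gives $M=M_\xi$, so (a) holds.

Finally, suppose that (c) fails. There are three possibilities. If \eqref{eq:lim} fails at $+\infty$, then $w(y)\ge ce^{-Cy}$ for $y\ge0$. For large $\lambda>0$ the subspace
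\begin{equation}\label{eq:kernel}
\Bigl\{f\in M_0:\ \int_0^\infty f(y)e^{-\lambda y}\,dy=0\Bigr\}
\end{equation}
is then closed, invariant and of codimension one in $M_0$, hence not standard. If \eqref{eq:lim} fails at $-\infty$, then $w(y)\le Ce^{C|y|}$ for $y\le0$. As in \cite[Example 2.6]{GP}, for large $\lambda$ the span of $M_0$ and $e^{\lambda y}\mathbf 1_{(-\infty,0)}(y)$ is a non-standard invariant subspace. If \eqref{eq:lim} holds but \eqref{eq:int} fails, we apply \eqref{eq:normal} and Proposition \ref{prop:hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Suppose that $\log w(y)/y\to-\infty$, and extend $w$ by setting $w(y)=w(0)e^{y^2}$ for $y<0$. The extension is regular and satisfies \eqref{eq:lim} and \eqref{eq:int}. The space $L^p(\RR_+,w(y)\,dy)$ is the invariant subspace $M_0$ of $L^p(\RR,w(y)\,dy)$, so Theorem \ref{thm:line} applies. If $\log w(y)/y$ does not tend to $-\infty$, then by concavity it has a finite limit, and \eqref{eq:kernel} is a non-standard invariant subspace for large $\lambda$.
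\end{proof}

\subsection{A remark on irregular weights}
Convexity is only needed on a large scale. Here we use the classical Titchmarsh theorem: if $f$ and $g$ are non-zero locally integrable functions which vanish near $-\infty$, then
\begin{equation}\label{eq:titch}
\inf\supp(f*g)=\inf\supp f+\inf\supp g .
\end{equation}

\begin{prop}
Let $w_0$ be a regular weight satisfying \eqref{eq:lim} and \eqref{eq:int}. Let $w$ be a weight on $\RR$ for which the right shifts are bounded, and suppose that for some $C,L>0$
\[
C^{-1}w_0(y+L)\le w(y)\le Cw_0(y-L),\qquad(y\in\RR).
\]
Then every invariant subspace of $L^p(\RR,w(y)\,dy)$, $1\le p<\infty$, is standard.
\end{prop}

\begin{proof}
Let $f\in L^p(\RR,w(y)\,dy)$ and $h$ in the dual space be non-zero, with $\int(S_tf)h\,dy=0$ for all $t>0$. Proposition \ref{prop:supports} applies to $f(y-L)$, $h(y+L)$ and the weight $w_0$. It shows that $f$ and $g(y)=h(-y)$ both vanish near $-\infty$. Since
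\begin{equation}\label{eq:conv}
(f*g)(-t)=\int_\RR(S_tf)h\,dy,
\end{equation}
the convolution vanishes on $(-\infty,0)$, and \eqref{eq:titch} yields $\sup\supp h\le\inf\supp f$. We conclude by the Hahn--Banach theorem, as before.
\end{proof}

This covers, for instance, every decreasing weight which agrees with $w_0$ on a set meeting all intervals of some fixed length. On the half-line, compare \cite{GPR}.

\section{Convolutions and the continuous Ces\`aro operator}\label{sec:appl}

Let $w$ be a weight on $\RR_+$ which is log-concave near $+\infty$ and satisfies $w(y)^{1/y}\to0$. Then $w(x+y)\le Cw(x)w(y)$, and $L^1(\RR_+,w(y)\,dy)$ is a radical Banach algebra under convolution, with an equivalent norm. Its closed ideals are exactly its invariant subspaces (see \cite[Section 4.7]{Da}). Theorem \ref{thm:half} with $p=1$ therefore reads as follows.

\begin{cor}
For every such weight, the closed ideals of $L^1(\RR_+,w(y)\,dy)$ are the subspaces $M_\xi$, $0\le\xi\le\infty$. In particular, $f$ generates a dense ideal if and only if $\inf\supp f=0$.
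\end{cor}

On the line we obtain the exact range of validity of the Titchmarsh theorem in dual pairs of weighted spaces. In the next statement, $f*g$ converges absolutely on $(-\infty,0]$.

\begin{cor}
Let $\eta$ be admissible and $1\le p<\infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\int_\RR|\eta(y)|(1+|y|^3)^{-1}\,dy=\infty$;
\item[(b)] if $f$ and $g$ are non-zero, $f(y)e^{-\eta(y)}\in L^p(\RR)$, $g(-y)e^{\eta(y)}\in L^{p'}(\RR)$, and $f*g$ vanishes near $-\infty$, then $f$ and $g$ vanish near $-\infty$, and so \eqref{eq:titch} holds.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (a), and suppose that $f*g=0$ on $(-\infty,-L)$, where $L\ge0$. By \eqref{eq:conv}, Proposition \ref{prop:supports} applies to $S_Lf$, $h(y)=g(-y)$ and $w=e^{-p\eta}$, and (b) follows. If (a) fails, take $E$ from Proposition \ref{prop:hardy} and put
\[
f(y)=\frac{E(y)}{(y+i)^2},\qquad g(-y)=h(y)=\frac1{E(y)(y+i)^2}.
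\]
For $t\ge0$ the function $(S_tf)h$ belongs to $H^1(\Pi^+)$, so its integral is zero. Thus $f*g=0$ on $(-\infty,0]$, although $f$ and $g$ vanish nowhere.
\end{proof}

The Ces\`aro operator on $H^2(\DD)$ is not unicellular (see \cite[Corollary 2.7]{GP}). For its continuous analogue
\[
\mathcal C_\infty g(x)=\frac1x\int_0^xg(t)\,dt,\qquad(x>0),
\]
the answer depends on the weight. The passage from a resolvent to its semigroup, used in \cite{GP}, allows us to say exactly how.

\begin{thm}
Let $1\le p<\infty$, and let $\varrho$ be a positive continuous function on $(0,\infty)$ such that $\log\varrho(e^y)$ is convex or concave near each of $\pm\infty$. Suppose that $\mathcal C_\infty$ is bounded on $L^p((0,\infty),\varrho(x)\,dx)$. Then it is unicellular if and only if
\[
\lim_{x\to0^+}\frac{\log\varrho(x)}{\log x}=\lim_{x\to\infty}\frac{\log\varrho(x)}{\log x}=-\infty
\quad\text{and}\quad
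\int_0^\infty\frac{|\log\varrho(x)|}{1+|\log x|^3}\,\frac{dx}x=\infty .
\]
In that case its closed invariant subspaces are $\{g:\ g=0\text{ a.e.\ on }(0,\xi)\}$, $0\le\xi\le\infty$.
\end{thm}

\begin{proof}
Let $w(y)=e^y\varrho(e^y)$. The substitution $f(y)=g(e^y)$ is an isometry onto $L^p(\RR,w(y)\,dy)$, and it turns $\mathcal C_\infty$ into
\[
Jf(y)=\int_{-\infty}^ye^{-(y-x)}f(x)\,dx .
\]
The conditions in the statement are equivalent to \eqref{eq:lim} and \eqref{eq:int}. By Theorem \ref{thm:line}, it suffices to show that the right shifts are bounded and have the same invariant subspaces as $J$.

Write $\eta_0=-p^{-1}\log w$. For small $\eps\in(0,1)$ the operator $\sum_{n\ge0}\eps^nJ^{n+1}$ is bounded, and its kernel is $e^{-(1-\eps)(y-x)}$ on $\{x<y\}$. Testing it on indicator functions of unit intervals gives
\[
-(1-\eps)(y-x)\le C+\max_{[y,y+1]}\eta_0-\min_{[x,x+1]}\eta_0,\qquad(y\ge x+1).
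\]
Hence the limits of $\eta_0(y)/y$ at both ends are at least $-(1-\eps)$. They are also the limits of $\eta_0'$, which is monotone near each end. It follows that
\[
\|S_t\|=\sup_ye^{\eta_0(y)-\eta_0(y+t)}\le Ce^{(1-\eps/2)t}.
\]
So $\{S_t\}_{t\ge0}$ is a $C_0$-semigroup, its resolvent $R(\lambda)=\int_0^\infty e^{-\lambda t}S_t\,dt$ is holomorphic for $\re\lambda>1-\eps/2$, and $J=R(1)$.

A closed subspace invariant under the semigroup is clearly invariant under $J$. Conversely, a closed subspace invariant under $J$ is invariant under $R(\lambda)=\sum_{n\ge0}(1-\lambda)^nJ^{n+1}$ for $\lambda$ near $1$. By the Hahn--Banach theorem and the uniqueness theorem for Laplace transforms, it is then invariant under every $S_t$.
\end{proof}

\end{document}
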